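# A short elementary proof of the restricted isometry property for group orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilles and Führ proved the restricted isometry property for matrices whose rows form a fixed part of the orbit of a subgaussian vector under a finite group. Their proof rests on the Krahmer–Mendelson–Rauhut theorem on suprema of chaos processes. We give a short direct proof, with slightly better logarithmic factors. Its only quoted ingredients are the standard exponential moment bounds for one scalar subgaussian variable. The key step is a deviation inequality for a single quadratic form that has no operator-norm term. The same argument also gives the theorem of Gilles and Führ on random sampling sets.

## 1. Introduction

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. The symbol $\lesssim$ hides an absolute constant. For integers $1\le s\le n$, put
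$$T=\{x\in\mathbb C^n:\ \|x\|\le 1,\ x\text{ has at most }s\text{ nonzero entries}\}.$$
The restricted isometry constant of a matrix $\Phi$ with $n$ columns is
$$\delta_s(\Phi)=\max_{x\in T}\big|\|\Phi x\|^2-\|x\|^2\big|.$$

In Sections 1–3, $\xi\in\mathbb C^n$ has independent entries with
$$\mathbb E\xi_j=0,\qquad \mathbb E|\xi_j|^2=1,\qquad \mathbb P(|\xi_j|\ge t)\le 2e^{-t^2/(2L^2)}\quad(t>0).$$

**Theorem 1.** *Let $\pi$ be a unitary, possibly projective, representation of a finite group $G$ on $\mathbb C^n$. Let $\Omega\subseteq G$ have $m\ge1$ elements, and suppose that*
$$\sum_{g\in\Omega}|(\pi(g)y)_j|^2\le\Gamma\|y\|^2\qquad(y\in\mathbb C^n,\ 1\le j\le n).\tag{1}$$
*Let $\Phi$ have rows $m^{-1/2}(\pi(g)\xi)^*$, $g\in\Omega$. If $\delta,\eta\in(0,1)$ and*
$$m\ge c\,\delta^{-2}s\,\Gamma\,\max\Big\{\ln^2(2s)\,\ln(2n)\,\ln\big(2\min(m,n)\big),\ \ln(1/\eta)\Big\},\tag{2}$$
*then $\delta_s(\Phi)\le\delta$ with probability at least $1-\eta$. The constant $c$ depends only on $L$.*

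### Previous results

The main theorem of Gilles and Führ [8, Theorem 1.3.1], see also [7], has the same hypotheses, with $\Gamma=C_{\widetilde\Omega,\pi}$. It gives $\delta_s(\Phi)\le\delta$ with probability at least $1-2\eta$ under the condition
$$m\ge c\,\delta^{-2}s\,\Gamma\,\max\big\{\ln^2(s\Gamma)\,\ln n\,\ln(4n),\ \ln(1/\eta)\big\}.\tag{3}$$
Theorem 1 implies this statement whenever $s\Gamma\ge2$, and so for every $s\ge2$. In the remaining case, $\ln(s\Gamma)$ has to be read as $\ln(2s\Gamma)$, because the literal statement is false for $s=\Gamma=1$. Theorem 1 covers that reading too. Section 3 verifies these points.

For cyclic shifts, (3) is the bound of Krahmer, Mendelson and Rauhut [10] for partial random circulant matrices. It improved the bound $m\gtrsim(s\ln n)^{3/2}$, at fixed $\delta$, of Rauhut, Romberg and Tropp [12]. Fewer logarithms are known to suffice in some models with *randomly chosen* rows. See Huang, Pang and Xu [9] for circulant matrices, and Burstein, Iosevich and Krause [2] for Fourier and other flat unitary matrices. Those results do not apply to a fixed set $\Omega$.

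The proof in [7, 8] follows [10] and has two parts.

1. It quotes the bound for suprema of chaos processes [10, Theorem 3.1]. The proof of that bound uses two decoupling theorems, generic chaining in $L_p$, a separate moment bound for $\sup_A\|A\xi\|$, and a comparison of weak and strong moments based on the majorizing measure theorem.
2. It estimates a $\gamma_2$-functional, using Dudley's integral, Maurey's lemma, the noncommutative Khintchine inequality and a volume estimate.

Dirksen [6, Section 6] simplified the proof of the chaos bound through his version of generic chaining for moments. His argument followed by part 2 is the simplest earlier proof I know.

### What is new

The proof below uses no theorem on suprema of random processes and no matrix concentration theorem. It does not need the Hanson–Wright inequality either.

* **One inequality for a fixed matrix replaces the chaos theorem.** At confidence $1-e^{-u}$, the Hanson–Wright bound for $\xi^*M\xi$ contains the term $u\|M\|$. This is the source of the exponent $3/2$ above. Lemma 2 has the random term $\|M\xi\|^2$ instead. In our application this term is controlled by the very quantity being estimated. A union bound and a telescoping sum then give a linear inequality for that quantity.
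* **One counting argument replaces the entropy estimates.** Lemma 3 approximates in two norms at once. The telescoping sum can therefore stop after $O(\ln 2s)$ steps, with no volume estimate or entropy integral.

As a by-product, one factor $\ln n$ in (3) becomes $\ln\min(m,n)$, and $\Gamma$ leaves the squared logarithm. The first gain comes from Lemma 3 and could also be inserted into the earlier proof.

Several devices are borrowed. Random splitting of coordinates is the standard idea behind decoupling [1, 14]. Subtracting a random variance in the exponent is the method of self-normalization [4]. Lemma 3 combines Maurey's sampling idea [3] with a trace expansion of the kind used by Tomczak-Jaegermann [15]. The telescoping sum is classical chaining, in the bilinear form used in [10]. Bounding the restricted isometry constant in terms of itself appears in [13] and [10].

## 2. The proof

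We quote two scalar facts. There is $K\ge1$, depending only on $L$, such that for every $j$
$$\mathbb E\,e^{\operatorname{Re}(\bar\xi_jz)}\le e^{K|z|^2}\quad(z\in\mathbb C),\qquad\quad \mathbb E\,e^{t(|\xi_j|^2-1)}\le e^{Kt^2}\quad(-1/K\le t\le 1/K).\tag{4}$$
These are the usual bounds for a centered subgaussian variable and a centered subexponential variable [16, Propositions 2.5.2 and 2.7.1].

### 2.1. One quadratic form

**Lemma 2.** *For every $M\in\mathbb C^{n\times n}$ and $u>0$, with probability at least $1-2e^{-u}$,*
$$\operatorname{Re}(\xi^*M\xi-\operatorname{tr}M)\le 9K^2\big(\|M\xi\|^2+\|M\|_F^2+u\big).$$

*Proof.* Let $\mu_j$ be the norm of the $j$th column of $M$. Thus $|M_{jj}|\le\mu_j$ and $\sum_j\mu_j^2=\|M\|_F^2$. Put $I=\{j:\mu_j\le1\}$. Take independent uniform signs $\varepsilon_j$, independent of $\xi$, and define vectors $v,w$ by
$$(v_j,w_j)=\begin{cases}\big((1-\varepsilon_j)\xi_j,\ (1+\varepsilon_j)\xi_j\big),&j\in I,\\ (0,\ \xi_j),&j\notin I.\end{cases}$$
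Given the signs, $v$ and $w$ depend on disjoint sets of entries of $\xi$, and each $v_j$ is $0$ or $2\xi_j$. Conditioning on the signs and on $w$, the first bound in (4) gives
$$\mathbb E\exp\big(\operatorname{Re}v^*Mw-4K\|Mw\|^2\big)\le1.$$
Let $Y$ be the average of this exponent over the signs. By Jensen's inequality, $\mathbb Ee^Y\le1$. The two averages are
$$\mathbb E_\varepsilon\, v^*Mw=\sum_{j\in I}\big(\bar\xi_j(M\xi)_j-M_{jj}|\xi_j|^2\big),\qquad \mathbb E_\varepsilon\|Mw\|^2=\|M\xi\|^2+\sum_{j\in I}\mu_j^2|\xi_j|^2.$$
For $j\notin I$, use $\operatorname{Re}\bar\xi_j(M\xi)_j\le|\xi_j|^2+|(M\xi)_j|^2$. We obtain
$$\operatorname{Re}\xi^*M\xi\le Y+5K\|M\xi\|^2+\sum_jt_j|\xi_j|^2,\qquad t_j=\begin{cases}\operatorname{Re}M_{jj}+4K\mu_j^2,&j\in I,\\ 1,&j\notin I.\end{cases}\tag{5}$$

In both cases $|t_j|\le5K\min(1,\mu_j)$. By the second bound in (4), the variable
$$Y'=\frac1{5K^2}\sum_jt_j(|\xi_j|^2-1)-\|M\|_F^2$$
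therefore satisfies $\mathbb Ee^{Y'}\le1$. In both cases we also have $t_j\le\operatorname{Re}M_{jj}+4K\mu_j^2$. Hence (5) gives
$$\operatorname{Re}(\xi^*M\xi-\operatorname{tr}M)\le Y+5K^2Y'+5K\|M\xi\|^2+9K^2\|M\|_F^2.$$
By Markov's inequality, $Y\le u$ and $Y'\le u$ hold together with probability at least $1-2e^{-u}$. ∎

### 2.2. Nets

In the next two lemmas, $x\mapsto A_x$ is a linear map from $\mathbb C^n$ to matrices of some fixed size. We assume that, for some $\kappa>0$ and $d\ge1$,
$$\|A_{e_j}\|\le\kappa\ \text{ for all }j,\qquad \operatorname{rank}A_x\le d\ \text{ for all }x.\tag{6}$$

**Lemma 3.** *There are sets $\{0\}=T_0\subseteq T_1\subseteq\dots\subseteq T$ with $\ln|T_k|\lesssim4^k\ln(2n)\ln(2d)$ such that, for every $x\in T$ and $k\ge0$, some $x_k\in T_k$ satisfies*
$$\|x-x_k\|\le2^{-k}\sqrt s,\qquad\|A_{x-x_k}\|\le2^{-k}\kappa\sqrt s.$$

*Proof.* Let $V_x$ be the block diagonal matrix whose two blocks are $A_x/\kappa$ and the column $x$. It is linear in $x$, has rank at most $d+1$, and satisfies
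$$\|V_x\|=\max\big(\|A_x\|/\kappa,\ \|x\|\big)\le\|x\|_1.$$
In particular $\|V_x\|\le\sqrt s$ on $T$, which settles $k=0$.

For $k\ge1$, put $q=\lceil\ln(2d)\rceil$ and $\ell=324\cdot4^kq$. Fix $x\in T$. Since $\sum_j(|\operatorname{Re}x_j|+|\operatorname{Im}x_j|)\le\sqrt{2s}$, the vector $x$ is the mean of a random vector with values among the $4n$ points $\pm\sqrt{2s}\,e_j$, $\pm\mathrm i\sqrt{2s}\,e_j$. Take independent copies $Z_1,\dots,Z_\ell$ of this vector, and let $z$ be their average.

The matrices $H_i=V_{Z_i-x}$ are independent and centered, and $\|H_i\|\le3\sqrt s$. Their sum $S=\ell V_{z-x}$ satisfies
$$\mathbb E\|S\|^{2q}\le\mathbb E\operatorname{tr}\big((SS^*)^q\big)=\sum_{i_1,\dots,i_{2q}}\mathbb E\operatorname{tr}\big(H_{i_1}H_{i_2}^*\cdots H_{i_{2q-1}}H_{i_{2q}}^*\big).$$
A term vanishes if some index occurs exactly once. Every other term uses at most $q$ distinct indices, so there are at most $\binom\ell q q^{2q}\le(e\ell q)^q$ of them. The modulus of a trace is at most the rank times the norm, so each term has modulus at most $(d+1)(9s)^q\le(9es)^q$. Hence some outcome has $\|S\|\le3e\sqrt{s\ell q}$, and for this outcome
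$$\|V_{z-x}\|\le9\sqrt{sq/\ell}=2^{-k-1}\sqrt s.$$

The average $z$ lies in a set of at most $(4n)^\ell$ points that does not depend on $x$. So that many balls of radius $2^{-k-1}\sqrt s$, in the norm $x\mapsto\|V_x\|$, cover $T$. Choose a point of $T$ in each ball that meets $T$, and add these points to $T_{k-1}$ to form $T_k$. By induction, $|T_k|\le2(4n)^\ell$. ∎

### 2.3. Telescoping

**Lemma 4.** *Let $B$ be a random symmetric real-bilinear form $\mathbb C^n\times\mathbb C^n\to\mathbb R$, and put $\Delta=\max_{x,y\in T}B(x,y)$. Suppose that, for some $D>0$ and all fixed $x\in\mathbb C^n$, $y\in T$ and $u>0$,*
$$B(x,y)\le D\,\|A_x\|\sqrt u\,(1+\Delta)\quad\text{with probability at least }1-2e^{-u}.\tag{7}$$
*Let $\delta,\eta\in(0,1)$. Then $\Delta\le\delta$ with probability at least $1-\eta$, provided that*
$$(D\kappa)^{-2}\ge c_0\,\delta^{-2}s\,\max\big\{\ln^2(2s)\ln(2n)\ln(2d),\ \ln(1/\eta)\big\},\tag{8}$$
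*where $c_0$ is an absolute constant.*

*Proof.* Take the sets from Lemma 3 and put $u_k=3\ln|T_k|+2k+\ln(1/\eta)$. Apply (7) with $u=u_k$ to $B(a-a',b)$, for all $k\ge1$ and all $a,a',b\in T_k$. The total failure probability is at most $2\eta\sum_{k\ge1}e^{-2k}<\eta$. Assume that all these inequalities hold.

Choose $x,y\in T$ with $B(x,y)=\Delta$, and put $J=\lceil\log_2(8\sqrt s)\rceil$. Since $x_0=y_0=0$,
$$\Delta=B(x-x_J,y)+B(y-y_J,x_J)+\sum_{k=1}^J\big[B(x_k-x_{k-1},y_k)+B(y_k-y_{k-1},x_{k-1})\big].$$
The vector $x-x_J$ has norm at most $1/8$ and at most $2s$ nonzero entries. It is therefore a sum of two vectors in $\frac18T$, so the first term is at most $\Delta/4$. The same holds for the second term.

In the sum, $\|A_{x_k-x_{k-1}}\|$ and $\|A_{y_k-y_{k-1}}\|$ are at most $3\cdot2^{-k}\kappa\sqrt s$. Thus
$$\frac{\Delta}{1+\Delta}\le12D\kappa\sqrt s\sum_{k=1}^J2^{-k}\sqrt{u_k}\lesssim D\kappa\sqrt s\,\Big(J\sqrt{\ln(2n)\ln(2d)}+\sqrt{\ln(1/\eta)}\Big).$$
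As $J\lesssim\ln(2s)$, condition (8) with $c_0$ large gives $\Delta/(1+\Delta)\le\delta/2$. Hence $\Delta\le\delta$. ∎

### 2.4. Proof of Theorem 1

Let $A_x$ be the $m\times n$ matrix with rows $m^{-1/2}x^{\mathsf T}\pi(g)$, $g\in\Omega$. By (1), condition (6) holds with $\kappa=\sqrt{\Gamma/m}$ and $d=\min(m,n)$. Since each $\pi(g)$ is unitary, $\operatorname{tr}(A_x^*A_y)=x^*y$. Define
$$B(x,y)=\operatorname{Re}\big(\xi^*A_x^*A_y\xi-x^*y\big),\qquad\Delta=\max_{x,y\in T}B(x,y).$$
We have $\|\Phi\bar x\|=\|A_x\xi\|$, so taking $y=\pm x$ shows that $\delta_s(\Phi)\le\Delta$.

It remains to check (7). If $A_x=0$, then $B(x,y)=0$. Otherwise put $\lambda=\sqrt u/\|A_x\|$ and $M=\lambda A_x^*A_y$. For $y\in T$,
$$\|M\|_F^2\le u\|A_y\|_F^2\le u,\qquad\|M\xi\|^2\le u\|A_y\xi\|^2\le u(1+\Delta).$$
Lemma 2 gives $\lambda B(x,y)\le27K^2u(1+\Delta)$ with probability at least $1-2e^{-u}$. This is (7) with $D=27K^2$. Condition (8) is then (2) with $c=c_0D^2$, and Lemma 4 finishes the proof. ∎

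## 3. Comparison with condition (3)

Taking $y=\pi(g)^*e_j$ in (1), for some $g\in\Omega$, shows that $\Gamma\ge1$.

Suppose that $s\Gamma\ge2$ and $n\ge2$. Then $\ln(2s)\le2\ln(s\Gamma)$ and $\ln(2n)\le2\ln n$, so
$$\ln^2(2s)\,\ln(2n)\,\ln\big(2\min(m,n)\big)\le8\ln^2(s\Gamma)\,\ln n\,\ln(4n).$$
Thus (3), with constant $8c$, implies (2).

If $n=1$, the first entry of the maximum in (2) is $(\ln 2)^4$. The assertion in [8] is vacuous unless $\eta<1/2$, and then $\ln(1/\eta)$ exceeds this entry. So (3) again implies (2).

This leaves $s=1$ and $1\le\Gamma<2$. Here the literal statement needs a correction. Let $\pi$ be the cyclic shifts on $\mathbb C^n$ and let $\Omega=\{1,\dots,m\}$, so that (1) holds with $\Gamma=1$. Let $\xi$ be a standard real Gaussian vector, and take $s=1$, $\delta=1/2$, $\eta=1/4$. Since $\ln(s\Gamma)=0$, one fixed $m$ satisfies (3) for all $n\ge m$. But $\lfloor n/m\rfloor$ columns of $\Phi$ have independent squared norms, each distributed as $\chi_m^2/m$. Hence $\mathbb P(\delta_1(\Phi)\le1/2)\to0$ as $n\to\infty$.

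If $\ln(s\Gamma)$ is replaced by $\ln(2s\Gamma)$, the comparison above applies to all $s$ and $\Gamma$.

## 4. Supplement: random sampling sets

The second result of Gilles and Führ [8, Theorems 1.3.2 and 3.3.1] concerns independent uniform sampling points in $G$. They deduce it from the following theorem of Rudelson and Vershynin [13], in the form due to Rauhut [11]. We show that it also follows from Lemma 4. This section is not needed for Theorem 1.

**Theorem 5.** *Let $a\in\mathbb C^n$ be a random vector with $\mathbb Eaa^*=I_n$ and $\|a\|_\infty\le R$. Let $\Phi$ have rows $m^{-1/2}a_i^*$, where $a_1,\dots,a_m$ are independent copies of $a$. If $\delta,\eta\in(0,1)$ and*
$$m\ge c\,\delta^{-2}sR^2\max\big\{\ln^2(2s)\ln(2n)\ln(2m),\ \ln(2/\eta)\big\},$$
*then $\delta_s(\Phi)\le\delta$ with probability at least $1-\eta$. Here $c$ is absolute.*

*Proof.* Generate the rows in two stages. First draw an $m\times m$ array $(a_{ik})$ of independent copies of $a$. Then, independently for each $i$, choose $a_i$ uniformly from $a_{i1},\dots,a_{im}$.

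Put $\Sigma=m^{-2}\sum_{i,k}a_{ik}a_{ik}^*$. Apply Hoeffding's inequality to the real and imaginary parts of its entries. It shows that all entries of $\Sigma-I_n$ have modulus at most $\delta/(2s)$, except with probability at most
$$4n^2\exp\big(-m^2\delta^2/(18s^2R^4)\big)\le\eta/2.$$
Condition on such an array. Then $|y^*(\Sigma-I_n)y|\le\delta/2$ on $T$, the $a_i$ are independent, and $\mathbb E\Phi^*\Phi=\Sigma$. Define
$$B(x,y)=\operatorname{Re}x^*(\Phi^*\Phi-\Sigma)y,\qquad A_x=m^{-1/2}\operatorname{diag}(a_{ik}^*x)_{i,k}.$$
Condition (6) holds with $\kappa=R/\sqrt m$ and $d=m^2$. Moreover $\delta_s(\Phi)\le\Delta+\delta/2$.

To check (7), we may assume $A_x\ne0$. Put $\lambda=\sqrt u/\|A_x\|$ and $X_i=\lambda m^{-1}\operatorname{Re}(x^*a_ia_i^*y)$. Then $\sum_iX_i^2\le u\|\Phi y\|^2$, so for $y\in T$
$$\sum_iX_i^2\le u(2+\Delta),\qquad\sum_i\mathbb EX_i^2\le2u.$$
For all real $t$ we have $e^{t-t^2}\le1+t+t^2$. Indeed, $e^t\le1+t+t^2$ for $t\le1$, and $e^{t-t^2}<1$ for $t>1$. As in [5], this gives
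$$\mathbb E\exp\sum_i\big(X_i-\mathbb EX_i-X_i^2-\mathbb EX_i^2\big)\le1.$$
By Markov's inequality, $\lambda B(x,y)=\sum_i(X_i-\mathbb EX_i)\le5u(1+\Delta)$ with probability at least $1-e^{-u}$. So (7) holds with $D=5$. Apply Lemma 4 with $\delta/2$ and $\eta/2$. ∎

For completeness, we give the reduction to Theorem 5, following [8]. In [8, Theorem 3.3.1], the representation $\pi$ is block diagonal with irreducible unitary blocks, equivalent blocks are equal, and $n\le|G|$. The generating vector $\xi$ constructed there has these properties:

* Its entries have independent uniform phases and fixed moduli at most $\sqrt{d_{\max}}$. Here $d_{\max}$ is the largest size of a repeated block, or $1$ if no block is repeated.
* Its part in a block of size $p$ has squared norm $p$.
* Its parts in different copies of the same block are orthogonal.

The rows of $\Phi$ are $m^{-1/2}a_i^*$, where, given $\xi$, the $a_i$ are independent copies of $a=W^*\pi(g)\xi$. Here $W$ is a fixed unitary matrix and $g$ is uniform on $G$.

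For irreducible blocks $\rho,\rho'$, Schur's lemma shows that $\mathbb E_g\,\rho(g)vw^*\rho'(g)^*$ equals $(w^*v/\dim\rho)$ times the identity if $\rho=\rho'$, and vanishes if they are inequivalent. Hence $\mathbb E_gaa^*=I_n$ for every value of $\xi$.

Each coordinate of each $W^*\pi(g)\xi$ is a linear combination of the random phases, with coefficient vector of norm at most $\sqrt{d_{\max}}$. By Hoeffding's inequality and a union bound, with probability at least $1-\eta/2$ we may take $R^2\lesssim d_{\max}\ln(2n|G|/\eta)$. Theorem 5, applied conditionally on $\xi$, then gives $\delta_s(\Phi)\le\delta$ with probability at least $1-\eta$ whenever
$$m\ge c\,\delta^{-2}s\,d_{\max}\ln(2n|G|/\eta)\,\max\big\{\ln^2(2s)\ln(2n)\ln(2m),\ \ln(2/\eta)\big\}.$$
This implies [8, Theorem 3.3.1], on taking $\delta$ to be the larger of the two accuracy parameters there.

Theorem 1.3.2 of [8] is the case $d_{\max}=1$, solved for $m$. To see this, note that $m\ge2b\ln(4b)$ implies $m\ge b\ln(2m)$ for $b\ge1$. Put $h=s\delta^{-2}\ln(8|G|)\ln(2/\eta)$, which exceeds $1.4$. The coefficient $b$ of $\ln(2m)$ above satisfies $b\lesssim h\ln^2(2s)\ln(2n)\lesssim h^4$. So it suffices that
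$$m\ge c\,h\max\big\{\ln^2(4s)\ln(8n)\ln h,\ \ln(2/\eta)\big\}$$
with a larger absolute constant $c$, which is the condition stated there.
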